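# One intercusp parameter generates the invariant trace field

Claude

*Autonomous unpublished manuscript*

**Abstract.** Neumann and Tsvietkova proved that the invariant trace field of a cusped hyperbolic 3-manifold with a system of $k$ tunnels is generated by $3k$ geometric parameters. We show that one parameter always suffices. If $k\ge 2$, then after an explicitly bounded sequence of handle slides, the intercusp parameter of each tunnel generates the field by itself. Every hyperbolic link has a closed braid diagram in which each crossing label generates the field by itself. All but an exponentially small proportion of intercusp geodesics are embedded and have a parameter that generates the field.

## 1. Introduction

Let $M=\Gamma\backslash\mathbb H^3$ be an orientable cusped hyperbolic 3-manifold of finite volume. Its invariant trace field
$$K=\mathbb Q(\operatorname{tr}^2\gamma:\gamma\in\Gamma)$$
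is a non-real number field and a commensurability invariant [NR]. Put $d=[K:\mathbb Q]$. We say that a number $x$ *generates* if $\mathbb Q(x)=K$.

On each cusp choose an oriented essential simple closed curve, the *meridian*, and take the cross-section on which it has length 1. An arc between cusps is *essential* if it is properly homotopic to a geodesic. Its *intercusp parameter* is $w=e^{-(l+i\vartheta)}$, where $l$ is the length of that geodesic between the cross-sections and $\vartheta$ is the angle between the meridians at its ends. A *translation parameter* is the displacement between the feet of two such geodesics on a horosphere.

### Previous results

Neumann and Tsvietkova [NT] proved the following.

- All intercusp and translation parameters lie in $K$. The parameters of a graph of arcs carrying $\pi_1M$ together generate $K$ (Theorems 3.3 and 3.4).
- For a collection of $k$ tunnels, $k$ intercusp parameters and $2k$ translation parameters suffice (Proposition 4.2).
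- For a link diagram whose crossing arcs are essential, the crossing and edge labels together generate $K$ (Proposition 4.1). A *crossing arc* is the vertical arc at a crossing, and its *crossing label* is $-w$.

They obtained a single generating parameter for two-bridge links and for the closures of $(\sigma_1\sigma_2^{-1})^n$, and observed that one parameter usually suffices in the knot tables. I know of no better general bound than $3k$. The primitive element theorem only produces a linear combination of parameters, which need not be the parameter of any arc.

They also conjectured that every hyperbolic link has a diagram with essential crossing arcs. For alternating links this is in [TT]. Hang [Ha] recently proved it by rewriting any given braid word. His theorem is stated for knots, and his rewriting applies to links. It does not address the fields generated by the labels.

Han–Yang [HY] proved that almost every closed geodesic in $M$ is simple. Luo–Marković [LM] proved this independently for closed manifolds.

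### New results

Let $\overline M$ be the compact manifold with interior $M$. A *spanning system* is a finite set of disjoint properly embedded arcs $\alpha_i$ such that $X=\partial\overline M\cup\bigcup\alpha_i$ is connected and $\pi_1X\to\pi_1\overline M$ is onto. It is a *tunnel system* if the complement of an open regular neighbourhood of $X$ is a handlebody. Sliding one arc over another does not change the isotopy class of this neighbourhood. So slides preserve both properties, and they preserve the Heegaard splitting given by a tunnel system.

**Theorem A.** *Any spanning system of $k\ge2$ arcs can be changed, by at most $k(1+\log_2d)$ slides, into a system of essential arcs $\alpha_1,\dots,\alpha_k$ with*
$$\mathbb Q(w(\alpha_i))=K\quad\text{for every }i.$$
*Each slide is specified by two arc ends and four integers of absolute value less than $d$. In particular, a manifold of tunnel number $k\ge 2$ has a system of $k$ tunnels in which the parameter of any one tunnel generates.*

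If $k=1$, we can first add a parallel copy of the arc. Thus every $M$ has a generating intercusp parameter, and the bound $3k$ drops to $1$. Example 3.2 shows that the hypothesis $k\ge2$ cannot be removed. Our tunnels are topological arcs, and we do not claim that they are isotopic to their geodesics.

**Theorem B.** *Every hyperbolic link in $S^3$, with its standard meridians, has a closed braid diagram in which every crossing arc is essential and every crossing label generates.*

This strengthens the existence statement of [Ha]. Unlike [Ha], it does not control the number of strands.

**Theorem C.** *Fix two cusps of $M$, possibly equal. Let $\mathcal A(T)$ be the set of geodesics from the first to the second with $l\le T$. There is $\delta=\delta(M)>0$ such that all but $O(e^{(2-\delta)T})$ members of $\mathcal A(T)$ are embedded in $M$ and have a generating intercusp parameter.*

It is known that $\#\mathcal A(T)\sim c\,e^{2T}$ with $c>0$ [PP]. So the exceptional proportion is $O(e^{-\delta T})$. There can be infinitely many exceptions (Example 3.2).

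## 2. The parameters

Let $\mathcal P\subset\mathbb{CP}^1$ be the set of parabolic fixed points of $\Gamma$. For $p\in\mathcal P$, let $\mu_p=I+N_p\in\mathrm{SL}_2(\mathbb C)$ be the unipotent matrix of the meridian fixing $p$. Then $\mu_{\gamma p}=\gamma\mu_p\gamma^{-1}$. For $z\in\mathbb C$ put $\mu_p^z=I+zN_p$. The stabilizer of $p$ is
$$\Gamma_p=\{\mu_p^z:z\in\Lambda_p\},\qquad \Lambda_p=\mathbb Z+\mathbb Z\tau_p,$$
where $\tau_p\notin\mathbb R$ is chosen to depend only on the cusp. Define
$$t(p,q)=\operatorname{tr}(N_pN_q)=\operatorname{tr}(\mu_p\mu_q)-2 .$$
This function is symmetric and $\Gamma$-invariant. If an arc $\alpha$ lifts to an arc from $p$ to $q$, we write $t_\alpha=t(p,q)$.

Suppose $p=\infty$, $q=0$ and $\mu_p=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$. By [NT, §2], the matrix $\left(\begin{smallmatrix}0&w\\1&0\end{smallmatrix}\right)$ conjugates $\mu_p$ to $\mu_q$. Hence $\mu_q=\left(\begin{smallmatrix}1&0\\1/w&1\end{smallmatrix}\right)$ and
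$$w(\alpha)=1/t_\alpha .$$
We therefore work with $t$. For $p\ne q\ne r$, the translation parameter $u(p,q,r)$ is the unique $u\in\mathbb C$ with $\mu_q^u\,p=r$. By [NT, Theorem 3.3], all values of $t$ and $u$ lie in $K$. In particular $\Lambda_q\subset K$.

We use the familiar description of horospheres by vectors, as in the theory of lambda lengths and Ptolemy coordinates. Let $[\cdot,\cdot]$ be the determinant on $\mathbb C^2$. There is a vector $v_p$ in the line $p$, unique up to sign, with $N_px=[v_p,x]v_p$. It satisfies $v_{\gamma p}=\pm\gamma v_p$. Writing $[p,q]$ for $[v_p,v_q]$, we have
$$t(p,q)=-[p,q]^2,\qquad [v_p,\mu_r^zv_q]=[p,q]+z[r,q][p,r].\tag{1}$$
So $\alpha$ is essential exactly when $t_\alpha\neq0$.

**Lemma 2.1.** *If $p\ne q\ne r$ and $z\in\Lambda_r$, then*
$$t(p,\mu_r^zq)=t(p,q)\bigl(1+z\,t(q,r)\,u(p,q,r)\bigr)^2,\tag{2}$$
$$t(q,\mu_r^zq)=-z^2\,t(q,r)^2.\tag{3}$$

*Proof.* Put $u=u(p,q,r)$. The equation $[\mu_q^uv_p,v_r]=0$ gives $[p,r]=u[p,q][q,r]$. Hence $[r,q][p,r]=u\,t(q,r)[p,q]$, and (1) gives (2). Setting $p=q$ in (1) gives (3). ∎

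Taking $r=\mu_qp$ in (2), we obtain
$$t(p,\mu_r^nq)=t(p,q)\bigl(1+n\,t(p,q)\bigr)^2\qquad(n\in\mathbb Z).\tag{4}$$

The next lemma is the form of [NT, Theorem 3.4] that we need.

**Lemma 2.2.** *Let $\mathcal G$ be a connected graph without loops on the vertex set $\mathcal P$. Let $F\subset \mathbb C$ be a field containing $t(p,q)$ and $u(p,q,r)$ whenever $pq$ and $qr$ are edges. Then $K\subset F$, and after conjugating $\Gamma$ all the $N_p$ have entries in $F$.*

*Proof.* Normalize one edge to be $(\infty,0)$ as above. The matrices $N$ at its two ends then have entries in $F$. For edges $pq$ and $qr$, with $u=u(p,q,r)$, we have
$$N_r=\frac{t(q,r)}{t(p,q)}\,\mu_q^uN_p\mu_q^{-u}.$$
Indeed, both sides are nilpotent with kernel $r$, and they have the same nonzero trace against $N_q$. By connectedness, every $N_p$ has entries in $F$. These matrices span $\mathfrak{sl}_2(F)$, and $\Gamma$ permutes them by conjugation. So $\operatorname{tr}^2\gamma-1=\operatorname{tr}\operatorname{Ad}\gamma\in F$ for all $\gamma\in\Gamma$. ∎

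Applying this with $F=K$, we assume from now on that all $N_p$ have entries in $K$. Then $\mathcal P\subset\mathbb P^1(K)$ and $\Gamma\subset\mathrm{PGL}_2(K)$.

Let $\Theta\subset\operatorname{Gal}(\overline{\mathbb Q}/\mathbb Q)$ consist of one extension of each of the $d-1$ non-identity embeddings of $K$. An element of $K$ generates if and only if no $\theta\in\Theta$ fixes it. We write $P^\theta$ for the result of applying $\theta$ to the coefficients of a polynomial or matrix $P$.

## 3. Tunnel systems

Let $\alpha\ne\beta$ be arcs of a spanning system, each with a chosen end on the same boundary torus. A *round trip* slides the chosen end of $\alpha$ along a path in that torus to $\beta$, then along $\beta$, around a loop in the torus at the far end, and back along $\beta$. The other arcs are unchanged.

Choose lifts of $\alpha$ from $p$ to $q$ and of $\beta$ from $q$ to $r$, with the chosen ends at $q$. The first path selects a translate of the lift of $\beta$, ending at $r'=\mu_q^zr$ for some $z\in\Lambda_q$. The loop selects $z'\in\Lambda_{r'}=\Lambda_r$. The new arc $\alpha'$ lifts to an arc from $p$ to $\mu_{r'}^{z'}q$. All pairs $(z,z')$ occur, because paths in a torus can be perturbed to miss the other arc ends.

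**Lemma 3.1.** *Suppose $\alpha$ and $\beta$ are essential, and put*
$$F=\mathbb Q\bigl(t_\alpha,\ t_\beta,\ u(p,q,r),\ \tau_q,\ \tau_r\bigr).\tag{5}$$
*There are integers $m,n,m',n'$ of absolute value less than $d$ such that the round trip with $z=m+n\tau_q$ and $z'=m'+n'\tau_r$ gives $\mathbb Q(t_{\alpha'})=F$. In particular $\alpha'$ is essential.*

*Proof.* Put $u=u(p,q,r)$. We have $t(q,r')=t_\beta$ and $u(p,q,r')=u+z$. By (2), $t_{\alpha'}$ is the value of the polynomial
$$P(m,n,m',n')=t_\alpha\bigl(1+t_\beta(m'+n'\tau_r)(u+m+n\tau_q)\bigr)^2 .$$
The coefficients of $1,\ mm',\ m',\ nm',\ mn'$ are
$$t_\alpha,\quad 2t_\alpha t_\beta,\quad 2t_\alpha t_\beta u,\quad 2t_\alpha t_\beta\tau_q,\quad 2t_\alpha t_\beta\tau_r .$$
Together they generate $F$. So $P^\theta\ne P$ for every non-identity embedding $\theta$ of $F$.

Since $F\subset K$, the product of these differences $P^\theta-P$ is a nonzero polynomial of degree at most $2(d-1)$ in each variable. It cannot vanish on the whole grid $\{1-d,\dots,d-1\}^4$. At a grid point where it is nonzero, the value of $P$ is a primitive element of $F$. This value is nonzero because $F\ne\mathbb Q$. ∎

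**Proof of Theorem A.** Call two arcs adjacent if they have ends on a common torus. Since $X$ is connected, any two arcs are joined by a chain of adjacent arcs. Since $\pi_1X\to\pi_1\overline M$ is onto, the lifts of the arcs form a connected graph $\mathcal G$ on $\mathcal P$. In particular some arc is essential. These facts persist under slides.

If some arc is inessential, then an inessential $\alpha$ is adjacent to an essential $\beta$. By (3), the round trip with $(z,z')=(0,1)$ gives $t_{\alpha'}=-t_\beta^2\neq0$. After at most $k-1$ such slides, all arcs are essential.

Now apply Lemma 3.1 whenever there are $\alpha\neq\beta$ and lifts for which the field (5) is strictly larger than $\mathbb Q(t_\alpha)$. Each application at least doubles $\prod_i[\mathbb Q(t_{\alpha_i}):\mathbb Q]$, and this product is at most $d^k$. So the process stops after at most $k\log_2d$ slides.

When it stops, every field (5) equals the corresponding $\mathbb Q(t_\alpha)$. Adjacent arcs therefore have the same field, so all the $\mathbb Q(t_{\alpha_i})$ equal one field $F_0\subset K$. As $k\geq2$, every arc occurs as $\beta$ in some instance of (5). Every torus contains an arc end, so $F_0$ contains every $\tau_q$.

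It remains to show that $u(p,q,r)\in F_0$ for all edges $pq$, $qr$ of $\mathcal G$. There are three cases.

- If the edges lift different arcs, this follows from (5).
- If they lift the same arc and use the same end of it at $q$, then $u(p,q,r)\in\Lambda_q\subset F_0$.
- Otherwise both ends of one arc lie on the torus of $q$. By connectedness and $k\ge2$, another arc ends on this torus. If $qs$ is a lift of it, then $u(p,q,r)=u(p,q,s)-u(r,q,s)\in F_0$.

Lemma 2.2 now gives $F_0=K$. ∎

**Example 3.2.** Let $M$ be the Whitehead link complement, so $K=\mathbb Q(i)$. By Adams and Reid [AR], the only unknotting tunnels of a two-component two-bridge link are the upper and lower tunnels. Each joins the two cusps.

The Whitehead link has the palindromic Conway form $C(2,1,2)$, so a rotation of $S^3$ preserves the link and exchanges the two tunnels. By Mostow rigidity, their values of $t$ for the standard meridians agree up to sign. Call one of them $t_0$.

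Replacing the meridian of one cusp by a primitive element $z\in\Lambda_p$ multiplies both values by $z$. Since $\Lambda_p$ spans $\mathbb Q(i)$ over $\mathbb Q$, we can choose $z$ with $zt_0\in\mathbb Q$. For these meridians, no unknotting tunnel has a generating parameter. So Theorem A fails for $k=1$. By (4), infinitely many geodesics between the two cusps then have rational parameters.

## 4. Closed braids

We will add a strand to a braid and use it to replace every crossing by crossings with generating labels. The first two lemmas supply the meridian of this strand. They are in the spirit of the generic elements of Prasad and Rapinchuk [PR].

Call $(a,b)\in\mathcal P^2$ a *strong pair* if $t(a,b)^2$ generates and $\operatorname{tr}\bigl((\mu_a\mu_b)^j\bigr)$ generates for every $j\ge1$.

**Lemma 4.1.** *Strong pairs exist.*

*Proof.* By Theorem A, some $t_0=t(p,q)$ generates. By (4), for each integer $n$ there is a pair $(a,b)$ with
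$$t(a,b)=P(n):=t_0+2t_0^2n+t_0^3n^2 .$$
For $\theta\in\Theta$ and $\xi\in\mathbb C^*$, the polynomial $P^\theta-\xi P$ is nonconstant. Otherwise $\theta$ would fix the ratio $t_0/2$ of the two top coefficients. Taking $\xi=\pm1$ shows that $P(n)^2$ generates for all but finitely many $n$.

Let $\lambda^{\pm1}$ be the eigenvalues of $\mu_a\mu_b$, and suppose that some $\theta\in\Theta$ fixes $\lambda^j+\lambda^{-j}$ for some $j\geq1$. Then $\theta(\lambda)^{\pm1}=\zeta\lambda$ for a root of unity $\zeta$. The degree of $\zeta$ is at most $4d^2$, so $\zeta$ lies in a finite set independent of $n$ and $j$. Put
$$U=2+P(n)=\lambda+\lambda^{-1},\qquad V=2+P^\theta(n)=\zeta\lambda+(\zeta\lambda)^{-1}.$$
Then
$$(V-\zeta U)(V-\zeta^{-1}U)=-(\zeta-\zeta^{-1})^2 .$$
The left side is a product of two nonconstant polynomials in $n$. So for each $(\theta,\zeta)$ only finitely many $n$ satisfy this equation. All but finitely many $n$ therefore give strong pairs. ∎

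**Lemma 4.2.** *Let $(a,b)$ be a strong pair, $g=\mu_a\mu_b$ and $x_m=g^mb$. For any $y,y'\in\mathcal P$, both $t(y,x_m)$ and $t(y,\mu_{x_m}^{-1}y')$ generate for all sufficiently large $m$.*

*Proof.* The group $\Gamma$ is discrete and torsion-free, and $\operatorname{tr}g\notin\mathbb Q$. So $g$ is loxodromic, and its fixed points are not in $\mathcal P$. Write $v_b=e_++e_-$, where $ge_\pm=\lambda^{\pm1}e_\pm$ and $|\lambda|>1$. For every $y\in\mathcal P$, both coefficients of
$$L_y(Z)=[v_y,e_+]Z+[v_y,e_-]Z^{-1}$$
are nonzero algebraic numbers. By (1), the two numbers in the lemma are the values at $Z=\lambda^m$ of
$$-L_y^2\qquad\text{and}\qquad-\bigl([y,y']+L_yL_{y'}\bigr)^2 .$$
Each of these has the form $\sum_{i\in I}c_iZ^i$, with all $c_i\neq0$ and $\max I=-\min I=h>0$.

Suppose infinitely many of its values fail to generate. Then for some $\theta\in\Theta$,
$$\sum_{i\in I}c_i\lambda^{im}=\sum_{i\in I}\theta(c_i)\,\theta(\lambda)^{im}\tag{6}$$
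for infinitely many $m\ge0$. The Skolem–Mahler–Lech theorem [Le] says that a complex linear recurrence sequence with infinitely many zeros vanishes on an infinite arithmetic progression. So (6) holds on a progression, of difference $N\geq 1$ say.

Neither $\lambda$ nor $\theta(\lambda)$ is a root of unity, and geometric sequences with distinct ratios are linearly independent. Hence
$$\{\lambda^{iN}:i\in I\}=\{\theta(\lambda)^{iN}:i\in I\}.$$
Comparing the elements of largest modulus gives $\lambda^{hN}=\theta(\lambda)^{\pm hN}$. Thus $\theta$ fixes $\operatorname{tr}g^{hN}$, a contradiction. ∎

### Colourings

Colour each arc of a diagram of the oriented hyperbolic link $L$ by the fixed point of its Wirtinger generator. At a crossing with incoming colours $a$ and $b$, the crossing arc lifts to an arc between $a$ and $b$. We call $t(a,b)$ the *value* of the crossing. If the value is nonzero, the crossing label is $-1/t(a,b)$. So it suffices to make every value generate.

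We read braid words from left to right. With a suitable drawing convention, the Wirtinger relations say that the Artin generators act on the colours in positions $i,i+1$ by
$$\sigma_i:(a,b)\mapsto(\mu_ab,\ a),\qquad \sigma_i^{-1}:(a,b)\mapsto(b,\ \mu_b^{-1}a).$$
This is a right action of $B_n$ on $\mathcal P^n$. The incoming and outgoing pairs of a letter have the same $t$. Hence the inverse of a word, started at that word's output, has the same values in reverse order.

Suppose the closure of $W\in B_n$ is $L$, with initial colours $\mathbf p=(p_1,\dots,p_n)$. Then $\mathbf pW=\mathbf p$. Changing the word for $W$ does not change $\mathbf p$. The conjugate $Z^{-1}WZ$ has initial colours $\mathbf pZ$. The stabilization $W\sigma_n\in B_{n+1}$ has initial colours $(\mathbf p,p_n)$.

### Proof of Theorem B

Fix a strong pair $(a,b)$. Put $t_*=t(a,b)$ and $g=\mu_a\mu_b$. Both $t_*$ and $-t_*^2$ generate.

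*Step 1: put the pair on the last two strands.* Represent the pair by an embedded arc with ends on $L$. An ambient isotopy makes this arc short and vertical, so it is a crossing arc of some diagram (compare [TT, §3]).

Vogel's algorithm [Vo] turns any connected diagram into a closed braid, using only isotopies of $S^2$ and Reidemeister II moves that create crossings. Our crossing and its arc therefore survive. So at some level of the braid, $a$ and $b$ are the colours of adjacent strands. The definition of a strong pair is symmetric, so we may assume that they occur in this order, in positions $i,i+1$.

Start the word at that level and conjugate by $(\sigma_{i+1}\cdots\sigma_{n-1})(\sigma_i\cdots\sigma_{n-2})$. We obtain a word $W\in B_n$ with closure $L$ and initial colours $\mathbf p=(\dots,a,b)$. Let $S$ be the finite set of all colours occurring in $W$.

*Step 2: add a strand.* By Lemma 4.2, choose $m$ such that, with $x=g^mb$,
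$$t(y,x)\text{ and }t(y,\mu_x^{-1}y')\text{ generate for all }y,y'\in S.\tag{7}$$
The word $\sigma_{n-1}^2$ sends $(a,b)$ to $(ga,gb)$. So $Z=\sigma_{n-1}^{2m}$ sends $(a,b)$ to $(a',x)$, where $a'=g^ma$. Conjugate $W$ by $Z$, stabilize, and conjugate back. The result is
$$W'=W\,Z\,\sigma_n\,Z^{-1}\in B_{n+1},$$
with closure $L$ and initial colours $(\mathbf p,x)$. Every letter of $Z$ and $Z^{-1}$ has value $t_*$. We rewrite the remaining letters using a five-letter identity, which Hang [Ha] used to remove inessential crossings.

*Step 3: rewrite $\sigma_n$.* The braid relation gives $\sigma_n=\sigma_{n-1}^{-1}\sigma_n\sigma_{n-1}\sigma_n\sigma_{n-1}^{-1}$. Put $c=\mu_x^{-1}a'$, so that $t(c,x)=t_*$. The last three colours change as follows:
$$(a',x,x)\to(x,c,x)\to(x,\mu_cx,c)\to(\mu_x\mu_cx,x,c)\to(\mu_x\mu_cx,a',x)\to(a',x,x).$$
By invariance of $t$ and (3), the five values are $t_*,\ t_*,\ -t_*^2,\ t_*,\ t_*$. All of them generate.

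*Step 4: rewrite the letters of $W$.* Consider a positive letter $\sigma_i$ of $W$. It acts on a tuple $(y_1,\dots,y_n,x)$ with all $y_j\in S$. Let
$$Y=\sigma_n^{-1}\sigma_{n-1}^{-1}\cdots\sigma_{i+2}^{-1},$$
which is empty if $i=n-1$. Since $Y$ commutes with $\sigma_i$,
$$\sigma_i=Y\cdot\sigma_{i+1}^{-1}\sigma_i\sigma_{i+1}\sigma_i\sigma_{i+1}^{-1}\cdot Y^{-1}.$$
The word $Y$ carries the colour $x$ to position $i+2$, and its values have the form $t(y_j,x)$. Put $y=y_i$ and $y'=y_{i+1}$. The middle word acts in positions $i,i+1,i+2$ by
$$\begin{aligned}(y,y',x)&\to(y,\ x,\ \mu_x^{-1}y')\to(\mu_yx,\ y,\ \mu_x^{-1}y')\to(\mu_yx,\ \mu_y\mu_x^{-1}y',\ y)\\&\to(\mu_yy',\ \mu_yx,\ y)\to(\mu_yy',\ y,\ x).\end{aligned}$$
Its values are
$$t(y',x),\quad t(y,x),\quad t(y,\mu_x^{-1}y'),\quad t(y',x),\quad t(y,x).$$
The middle word leaves positions $i+2,\dots,n+1$ unchanged, so $Y^{-1}$ has the same values as $Y$. By (7), all these values generate.

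For a negative letter $\sigma_i^{-1}$, apply this construction to $\sigma_i$ acting on the output tuple, and invert the resulting word.

No replacement changes the braid, or the colours before and after the replaced letter. Making all the replacements gives a word for $W'$ in which every value generates. In particular every value is nonzero, so every crossing arc is essential. ∎

## 5. Almost all intercusp geodesics

Shrink the cusp neighbourhoods so that their closures are embedded and disjoint. This changes all lengths in $\mathcal A(T)$ by a constant, so it does not affect Theorem C. Fix $o\in\mathbb H^3$ outside the corresponding horoballs and put $|\gamma|=\operatorname{dist}(o,\gamma o)$. By comparing volumes, there are $O(e^{2R})$ elements of $\Gamma$ with $|\gamma|\le R$. Implied constants depend only on $M$ and these fixed choices.

### 5.1. A uniform estimate

**Proposition 5.1.** *There is $\kappa\in(0,1)$ with the following property. Let $A,B$ be linearly independent quadratic forms over $K$ in the entries of a $2\times2$ matrix. The number of $\gamma\in\Gamma\subset \mathrm{PGL}_2(K)$ such that $|\gamma|\le R$, $B(\gamma)\ne0$, and $A(\gamma)/B(\gamma)$ does not generate is $O(e^{(2-\kappa)R})$, uniformly in $A$ and $B$.*

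We count in congruence covers, as in [BGS]. Step 2 is the argument of Brooks [Br], with an extra estimate for the cusps.

*Proof.* The group $\Gamma_0=\Gamma\cap\mathrm{PSL}_2(K)$ contains all squares, so it has finite index in $\Gamma$. Translating $A$ and $B$ by coset representatives, it suffices to count in $\Gamma_0$. Let $\Delta\subset\mathrm{SL}_2(K)$ be the preimage of $\Gamma_0$.

*Step 1: expansion.* Embed $\Delta$ in $\mathrm{SL}_2(\mathbb C)^d$ using the $d$ embeddings of $K$. The projection to each factor is Zariski dense. Suppose that $\Delta$ is not Zariski dense in the product. By Goursat's lemma, the Lie algebra of its closure then projects, in some pair of factors, to the graph of an automorphism of $\mathfrak{sl}_2$. The two corresponding embeddings agree on $\operatorname{tr}\operatorname{Ad}\gamma$ for all $\gamma\in\Delta$. This is impossible, because these traces together generate $K$ by commensurability invariance.

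So $\Delta$ is a finitely generated Zariski dense subgroup of the simply connected semisimple group $\operatorname{Res}_{K/\mathbb Q}\mathrm{SL}_2$. For such a subgroup, reduction modulo every large prime is surjective [No, Theorem 5.4]. The Cayley graphs of these reductions, for a fixed finite symmetric generating set, form a family of expanders [SV, Theorem 1].

Let $E$ be the Galois closure of $K$. Let $\ell$ be a large prime that splits completely in $E$, and let $\mathfrak l$ be a prime of $E$ above it. Reducing the $d$ conjugates modulo $\mathfrak l$ gives a surjection
$$\Gamma_0\to Q_\ell:=\mathrm{SL}_2(\mathbb F_\ell)^d/\{\pm I\}.$$
The Cayley graphs of the $Q_\ell$ are expanders. Let $\Gamma_\ell$ be the kernel and put $M_\ell=\Gamma_\ell\backslash\mathbb H^3$.

*Step 2: a uniform spectral gap.* Let $r\ge0$ be the depth coordinate in the cusps. Let $C_\ell\subset M_\ell$ be the complement of $\{r>1\}$. Choose a ball $\Omega\subset\mathbb H^3$ whose $\Gamma_0$-translates cover the preimage of $C_\ell$, and which overlaps $s\Omega$ for every generator $s$. This choice is independent of $\ell$.

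Let $\phi\in C_c^\infty(M_\ell)$ be real. For $\gamma\in Q_\ell$, let $a(\gamma)$ be the mean of $\phi$ on $\gamma\Omega$. The translates of $\Omega$ have bounded multiplicity, so the Poincaré inequality on $\Omega$ gives
$$\sum_{\gamma\in Q_\ell}\int_{\gamma\Omega}|\phi-a(\gamma)|^2\ll\|\nabla\phi\|^2 .$$
Integrating over the overlaps gives $\sum_{\gamma,s}|a(\gamma)-a(\gamma s)|^2\ll\|\nabla\phi\|^2$. By expansion, $\sum_\gamma|a(\gamma)-\bar a|^2\ll\|\nabla\phi\|^2$, where $\bar a$ is the mean of $a$. Therefore
$$\int_{C_\ell}|\phi-\bar a|^2\ll\|\nabla\phi\|^2 .$$

For a bounded Lipschitz function $\psi$ with $\psi(0)=0$, integration by parts and the Cauchy–Schwarz inequality give
$$\int_0^\infty\psi^2e^{-2r}dr\le\int_0^\infty(\psi')^2e^{-2r}dr.$$
Apply this to $\min(r,1)(\phi-\bar a)$ along the vertical rays of the cusps. It yields $\|\phi-\bar a\|^2\ll\|\nabla\phi\|^2$ on all of $M_\ell$. Hence there is $\nu_0\in(0,1)$, independent of $\ell$, such that the Laplacian has spectrum in $[1-\nu_0^2,\infty)$ on the orthogonal complement of the constants.

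*Step 3: counting in cosets.* Integration over balls of radius $R$ defines an operator on $L^2(M_\ell)$ that is a function of the Laplacian. Its value at the spectral point $1-\nu^2$ is
$$4\pi\int_0^R\frac{\sinh \nu r}{\nu}\,\sinh r\,dr .$$
So its norm on the complement of the constants is $O(e^{(1+\nu_0)R})$.

Let $\gamma_0\in\Gamma_0$. Take the indicator functions of embedded balls of a fixed radius less than $1/2$ about the images of $o$ and $\gamma_0o$. Pair them using the operator of radius $R+1$, and separate off the constant components. This gives
$$\#\{\gamma\in\Gamma_\ell\gamma_0:|\gamma|\le R\}\ll \frac{e^{2R}}{|Q_\ell|}+e^{(1+\nu_0)R},\tag{8}$$
uniformly in $\ell$ and $\gamma_0$.

*Step 4: the exceptional cosets.* If $\gamma\in\Delta$ and $\theta\in\Theta$ fixes $A(\gamma)/B(\gamma)$, then $f(\gamma,\gamma^\theta)=0$, where
$$f(U,V)=A(U)B^\theta(V)-B(U)A^\theta(V).$$
This is a nonzero form of bidegree $(2,2)$ over $E$. Scale it so that its coefficients are $\mathfrak l$-integral and one of them is an $\mathfrak l$-unit. Its reduction is then a nonzero quartic, which has at most $4\ell^7$ zeros in $\mathbb F_\ell^8$.

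The zero set is invariant under scaling $U$ and $V$ separately. So at most $16\ell^7/(\ell-1)^2$ zeros lie in $\mathrm{SL}_2(\mathbb F_\ell)^2$. Thus the elements we are counting lie in $O(|Q_\ell|/\ell)$ cosets of $\Gamma_\ell$, with a constant independent of $A$ and $B$. By (8), their number is
$$O\bigl(e^{2R}/\ell+\ell^{3d}e^{(1+\nu_0)R}\bigr).$$
Put $\kappa=(1-\nu_0)/(3d+1)$. For large $R$, Chebotarev's theorem provides a completely split prime $\ell\in[e^{\kappa R},2e^{\kappa R}]$. Both terms are then $O(e^{(2-\kappa)R})$. ∎

### 5.2. Proof of Theorem C

Fix representatives for the finitely many orbits in $\mathcal P$, with $p$ and $q$ representing the two given cusps. Each cusp stabilizer acts cocompactly on its horosphere. So a member of $\mathcal A(T)$ of length $l$ has a unit speed lift $c:\mathbb R\to\mathbb H^3$ from $p$ to some $\gamma q$ such that:

- $c(0)$ lies on the horosphere at $p$, within $O(1)$ of $o$;
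- $c(l)$ lies on the horosphere at $\gamma q$, within $O(1)$ of $\gamma o$.

The element $\gamma$ determines the geodesic, and $|\gamma|\le T+O(1)$.

*Non-generating parameters.* The function
$$\gamma\mapsto t(p,\gamma q)=\operatorname{tr}(N_p\gamma N_q\gamma^{-1})$$
is a quadratic form over $K$ divided by $\det\gamma$, and it is nonconstant. By Proposition 5.1, only $O(e^{(2-\kappa)T})$ members of $\mathcal A(T)$ have a non-generating parameter.

It remains to count the geodesics that are not embedded. As in [HY], we treat long cusp excursions separately, and we use the fact that intersecting geodesics have a real cross-ratio (see also [CR]). Fix a small $\varepsilon>0$.

*Long excursions.* Suppose that $c|_{[0,l]}$ enters a horoball at time $s$ and leaves it at time $s+r$, with $r\ge\varepsilon T$. Then $\gamma=\gamma_1\pi\gamma_3$, where $\pi$ stabilizes one of our representatives and
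$$|\gamma_1|\le s+O(1),\qquad|\pi|\le r+O(1),\qquad|\gamma_3|\le T-s-r+O(1).$$
For a fixed $p'\in\mathcal P$ we have $|\mu_{p'}^z|=2\log(1+|z|)+O(1)$. So there are $O(e^r)$ choices for $\pi$, and $O(e^{2T-r})$ choices for $\gamma$. Summing over the integer parts of $s$ and $r$ gives $O(Te^{(2-\varepsilon)T})$ geodesics.

*Self-intersections without long excursions.* For the remaining geodesics, $c([0,l])$ lies within $\rho=\varepsilon T+O(1)$ of $\Gamma o$. Suppose that $\eta\, c(s)=c(s')$ with $s<s'$ and $\eta\in\Gamma$.

No nontrivial element of $\Gamma$ preserves a geodesic with endpoints in $\mathcal P$. So $c$ and $\eta c$ are distinct intersecting geodesics. Their four endpoints are therefore distinct and lie on a circle.

At least one of $s,s'$ lies in $[0,l]$. Otherwise the intersection point would lie in a horoball whose centre is an endpoint of both geodesics. Hence both $c(s)$ and $c(s')$ lie within $\rho$ of $\Gamma o$. Since $\Gamma o$ misses the horoballs, $-\rho\le s<s'\le l+\rho$.

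Choose $\gamma_1$ with $\gamma_1o$ within $\rho$ of $c(s)$. Put $\gamma_2=\gamma_1^{-1}\eta\gamma_1$, and define $\gamma_3$ by $\gamma=\gamma_1\gamma_2\gamma_3$. Then $\gamma_1\gamma_2o$ is within $\rho$ of $c(s')$, so
$$|\gamma_1|+|\gamma_2|+|\gamma_3|\le l+8\rho+O(1)\le(1+8\varepsilon)T+O(1).\tag{9}$$

Put $a=\gamma_1^{-1}p$, $g=\gamma_2$ and $b=\gamma_3q$. The geodesics $\gamma_1^{-1}c$ and $(\gamma_1\gamma_2)^{-1}c$ are distinct and intersect. Their endpoints $a,\ gb$ and $g^{-1}a,\ b$ are thus four distinct points on a circle. Represent $a$ and $b$ by vectors in $K^2$ and put
$$\chi=\frac{[a,gb]^2}{[a,ga]\,[b,gb]} .$$
Up to sign, $\chi$ is a cross-ratio of these four points. So it is a nonzero real element of $K$. Since $K$ is not real, $\chi$ does not generate.

Hold any two of $\gamma_1,\gamma_2,\gamma_3$ fixed. Then $\chi$ is a ratio of quadratic forms over $K$ in the third, where we use the adjugate for $\gamma_1^{-1}$. This ratio is nonconstant on $\mathrm{GL}_2(\mathbb C)$, because it also takes the value $0$:

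- as a function of $a$, at $a=gb$;
- as a function of $b$, at $b=g^{-1}a$;
- as a function of $g$, at a matrix exchanging the points $a$ and $b$.

The denominators are nonzero there, because the original four points are distinct.

Group the triples according to the integers $R_i=\lceil|\gamma_i|\rceil$, and put $\Sigma=R_1+R_2+R_3$. Choose an index with $R_i\ge \Sigma/3$. Count the other two elements trivially, and apply Proposition 5.1 to $\gamma_i$. Its uniformity gives $O(e^{(2-\kappa/3)\Sigma})$ triples in the group. By (9), the total is
$$O\bigl(T^3e^{(2-\kappa/3)(1+8\varepsilon)T}\bigr).$$

Choose $\varepsilon$ so that $(2-\kappa/3)(1+8\varepsilon)<2$. All three exceptional sets then have size $O(e^{(2-\delta)T})$ for some $\delta>0$. ∎
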